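\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\h}{\mathfrak{h}}\newcommand{\kk}{\mathfrak{k}}
\newcommand{\uu}{\mathfrak{u}}\newcommand{\zz}{\mathfrak{z}}\newcommand{\FF}{\mathcal{F}}
\newcommand{\ad}{\mathrm{ad}}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{\baselineskip}{-.5em}{\normalfont\bfseries}}
\makeatother
\newenvironment{proof}{\par\medskip\noindent{\em Proof.} }{\hfill$\square$\par\medbreak}

\begin{document}
\title{On the Hausdorff integrability of Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A period of a Lie algebroid $A$ is an isotropy vector whose one-parameter group closes up at time one. We prove
that an arbitrary Lie algebroid has a Hausdorff source simply connected integration if and only if its periods
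form a closed set and it has no vanishing cycles. For a regular algebroid whose orbit foliation has no vanishing
cycles, we determine when there is any Hausdorff integration at all. This covers all smooth bundles of Lie
algebras, the case considered by Douady and Lazard. For holomorphic bundles there is a single, local obstruction:
the limits of periods must form only countably many adjoint orbits in each fiber. It follows that every real or
complex analytic one-parameter family of Lie algebras integrates to a Hausdorff family of Lie groups, although
Ado's theorem fails for such families.
\end{abstract}

\section*{Introduction}

A connected Lie group is described by its Lie algebra and a discrete central subgroup of the simply connected
group. For Lie groupoids two new difficulties arise. A Lie algebroid need not come from a groupoid, and when it
does, the manifold of arrows need not be Hausdorff. The first difficulty was resolved by Crainic and Fernandes
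\cite{CF}. This paper is about the second.

The problem is already present in the building blocks of Moerdijk's classification \cite{M}. There a regular
groupoid is written as an extension
\begin{equation}\label{ext}
K\to G\to E
\end{equation}
of a foliation groupoid $E$ by a bundle of connected Lie groups $K$, and the extensions are classified for given
$K$ and $E$. For foliations, it is classical that the monodromy groupoid is Hausdorff exactly when there are no
vanishing cycles. For bundles, Douady and Lazard \cite{DL} proved that every bundle of Lie algebras integrates to a
possibly non-Hausdorff bundle of Lie groups. They asked whether a Hausdorff one can be found in the analytic case,
and Coppersmith \cite{C} gave a counterexample. Regular Poisson manifolds, whose isotropy is abelian, were studied
by Alcalde Cuesta and Hector \cite{AH}. Hausdorff versions of Lie's first two theorems are due to del Hoyo and
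L\'opez Garcia \cite{HL}. We know of no earlier Hausdorff version of the criterion of \cite{CF} for general
algebroids.

Call an element $X$ of an isotropy Lie algebra of $A$ a \textit{period} if the constant $A$-path $X$ is
contractible. The theorem of Crainic and Fernandes can be phrased as follows (cf.\ \cite{Me}): $A$ is integrable if
and only if the zero section is \textit{open in} the set $P$ of periods. Our first result (Theorem 3.3) is that the
source simply connected integration exists and is Hausdorff if and only if $P$ is \textit{closed} and $A$ has no
vanishing cycles. No regularity is assumed. The periods which matter here are in general not central, so they are
invisible in the monodromy groups of \cite{CF}.

If this integration is not Hausdorff, one of its quotients may still be. For regular algebroids whose orbit
foliation has no vanishing cycles, we show that this happens precisely when $P$ can be enlarged to a closed,
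smoothly varying ``system of periods''. Such systems classify the Hausdorff groupoids (\ref{ext}) integrating $A$
for which $E$ is the monodromy groupoid (Theorem 4.2).

For holomorphic bundles of Lie algebras the answer is simpler. A Hausdorff integration exists if and only if the
closure of $P$ meets each fiber in countably many adjoint orbits (Theorem 5.3). This condition is local, and it
always holds over a curve. So the question of Douady and Lazard has a positive answer, even globally, for analytic
families with one parameter (Corollary 5.4). The examples in \S6 show that neither ``analytic'' nor ``one'' can be
dropped, and that the result cannot be obtained from linear representations.

We should say what is not done here. Vanishing cycles are global objects, as they are for foliations, and we do not
reduce them to infinitesimal data. For singular algebroids, and for regular ones whose foliation has vanishing
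cycles, we only decide whether the source simply connected integration is Hausdorff.

The paper has three parts. The first recalls what we need from integration theory and proves the general
criterion. The second treats regular algebroids. The third treats analytic bundles, and does not use the second
except in the examples.

\part{Periods and vanishing cycles}

\section{Integration of Lie algebroids}
In this section we fix notation and state the known results that will be used.

\subsection{Conventions.}
The base and the source fibers of a Lie groupoid $G$ are always Hausdorff. We call $G$ Hausdorff if its manifold of
arrows is. Let $A$ be a Lie algebroid over $M$, with anchor $\rho$ and isotropy Lie algebras
$\g_x=\ker\rho_x$. If $e_1,\dots,e_r$ is a local frame with $[e_a,e_b]=\sum c_{ab}^de_d$, the bracket of $\g_x$ is
the restriction of the bilinear map with coefficients $c_{ab}^d(x)$. So if $x_i\to x$ and the $\g_{x_i}$ converge,
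in a Grassmann bundle of $A$, to a subspace $\h$, then $\h$ is a subalgebra of $\g_x$. We write $\tilde G_x$ for the
simply connected group with Lie algebra $\g_x$.

\subsection{Paths.}
An $A$-\textit{path} is a $C^1$ path $a:[0,1]\to A$ whose base path $\gamma$ satisfies $\dot\gamma=\rho(a)$.
Convergence of $A$-paths refers to the $C^1$ topology. The homotopy classes of $A$-paths form a topological
groupoid $G(A)$. A path is \textit{contractible} if it is homotopic to a zero path. The following facts are proved
in \cite{CF}.
\begin{itemize}
\item[(a)] If $L$ is the leaf through $x$, there is an exact sequence
\[\pi_2(L,x)\overset{\partial}{\to}\tilde G_x\to G(A)_x\to\pi_1(L,x)\to 1 .\]
The image of $\partial$ is central. The second map sends $\exp X$ to the class of the constant path $X$.
\item[(b)] The \textit{monodromy group} at $x$ consists of the central $X\in\g_x$ for which the constant path $X$
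is contractible. The algebroid $A$ is integrable if and only if some neighbourhood of the zero section contains no
non-zero element of any monodromy group.
\item[(c)] In that case $G(A)$ is the source simply connected Lie groupoid integrating $A$, and the projection from
the Banach manifold of $A$-paths to $G(A)$ is a submersion.
\end{itemize}
By (c), the exponential maps of the isotropy groups define a continuous map $\exp:\ker\rho\to G(A)$.

\subsection{Other integrations.}
Let $G=G(A)$ be smooth. By an \textit{\'etale kernel} we mean a family $D$ of subgroups $D_x\subset G_x$ which is
stable under conjugation by arrows, and is an embedded submanifold of $G$ on which the source map is a local
diffeomorphism. The source connected integrations of $A$ are exactly the quotients $G/D$ by \'etale kernels, and
$G/D$ is Hausdorff if and only if $D$ is closed; see \cite{GL,HL}.

We write $N$ for the closure of the units in $G$. It consists of isotropy arrows, because $M$ is Hausdorff. Thus $G$
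is Hausdorff if and only if $N$ contains only units, and every closed \'etale kernel contains $N$.

\subsection{Two facts on Lie groups.}
Let $H$ be a connected Lie group. We use the following results (\cite{H}, Chapters XV and XVI).
\begin{itemize}
\item[(a)] The centre of $H$ lies in a connected abelian Lie subgroup. In particular every central element is an
exponential.
\item[(b)] Every compact subgroup of $H$ lies in a maximal one, and the inclusion of a maximal compact subgroup is a
homotopy equivalence.
\end{itemize}

\section{Logarithms of central arrows}
In this section $A$ is integrable and $G=G(A)$. Suppose that $\exp X$ is central. Then $\exp$ is singular at $X$
unless $X$ itself is central, so the inverse function theorem does not provide logarithms near $X$. We show that
nearby \textit{central} arrows nevertheless have such logarithms.

The first lemma is an instance of the period bound of Yorke \cite{Y}, which is used in a similar way in \cite{D}.

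\subsection{Lemma.}
\textit{For each $x\in M$ there are open neighbourhoods $W$ of $0_x$ in $A$ and $V$ of $1_x$ in $G$, and a
diffeomorphism $W\to V$, which agrees with $\exp$ on $W\cap\ker\rho$ and maps this set onto the set of isotropy
arrows in $V$.}

\begin{proof}
Choose coordinates and a frame of $A$ near $x$. Each $v\in A_y$ extends to a section $\alpha_v$ with constant
coefficients. Send $v$ to the image of $1_y$ under the time one flow of the right invariant vector field of
$\alpha_v$. This is a local diffeomorphism at $0_x$, and it agrees with $\exp$ on $\ker\rho$.

Suppose the image of $v$ is an isotropy arrow. Then the integral curve $\gamma$ of $\rho(\alpha_v)$ through $y$
satisfies $\gamma(1)=\gamma(0)$. For $W$ small, $\gamma$ stays in a coordinate ball on which $\rho(\alpha_v)$ has
Lipschitz constant at most $1/2$. Since $\dot\gamma$ has mean value zero,
\[\max|\dot\gamma|\le\max_{s,t}|\dot\gamma(s)-\dot\gamma(t)|\le\tfrac12\max_{s,t}|\gamma(s)-\gamma(t)|
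\le\tfrac12\max|\dot\gamma| .\]
So $\gamma$ is constant and $\rho(v)=0$.
\end{proof}

Call an arrow $d\in G_y$ \textit{central} if it commutes with the identity component of $G_y$.

\subsection{Lemma.}
\textit{Let $X_i'\in\g_{x_i}$ converge to $X\in\g_x$, and let $d_i\in G_{x_i}$ be central arrows converging to
$\exp X$. Then for large $i$ there are $X_i\in\g_{x_i}$ with
\[\exp X_i=d_i,\qquad [X_i,X_i']=0,\qquad X_i\to X .\]
Similarly, let $X'$ be a smooth local section of $A$ with values in $\ker\rho$ and $X'(x)=X$, and let $d$ be a smooth
local section of central arrows with $d(x)=\exp X$. Then near $x$ the section $d$ is the exponential of a smooth
section through $X$ with values in $\ker\rho$.}

\begin{proof}
The isotropy arrows $d_i^{-1}\exp X_i'$ converge to $1_x$. By Lemma 2.1 we can write, for large $i$,
\[d_i^{-1}\exp X'_i=\exp Y_i,\qquad Y_i\in\g_{x_i},\quad Y_i\to0 .\]
Since $d_i$ is central, $\exp Y_i$ commutes with $\exp(tX_i')$. In other words,
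\[\exp\big(e^{t\,\ad X_i'}\,Y_i\big)=\exp Y_i .\]
The operators $\ad X_i'$ are bounded, so for large $i$ the vectors $e^{t\,\ad X_i'}Y_i$ lie in $W$ for all
$t\in[0,1]$. As $\exp$ is injective there, they all equal $Y_i$. Hence $[X_i',Y_i]=0$, and $X_i=X_i'-Y_i$ has the
required properties. For sections the same formulas apply, and $Y$ is smooth because the map $W\to V$ is a
diffeomorphism.
\end{proof}

\subsection{Proposition.}
\textit{Suppose $x_i\to x$ and $\g_{x_i}\to\h$, and let $H\subset G_x$ be the connected Lie subgroup with Lie
algebra $\h$. Let $d_i\in G_{x_i}$ be central arrows converging to an element $g$ of $H$. Then $g$ is in the centre of
$H$, and there are $X\in\h$ and, for large $i$, elements $X_i\in\g_{x_i}$ with
\[X_i\to X,\qquad \exp X_i=d_i,\qquad \exp X=g .\]}

\begin{proof}
Take $Y\in\h$, and choose $Y_i\in\g_{x_i}$ converging to $Y$. The sequence $d_i=\exp(Y_i)\,d_i\exp(-Y_i)$ converges
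both to $g$ and to $\exp(Y)\,g\exp(-Y)$. If $Y$ is small, these two limits lie in one chart of $G$, and so they are
equal. Thus $g$ commutes with a neighbourhood of the identity in $H$, hence with $H$.

By 1.4(a), $g=\exp X$ for some $X\in\h$. Now choose $X_i'\in\g_{x_i}$ converging to $X$, and apply Lemma 2.2.
\end{proof}

\section{The Hausdorff criterion}
In this section $A$ is an arbitrary Lie algebroid, not assumed to be integrable or regular.

\subsection{Periods.}
An element $X\in\g_x$ is a \textit{period} if the constant path $X$ is contractible. By 1.2(a), this means that the
element $\exp X$ of $\tilde G_x$ lies in the image of $\partial$. The periods are therefore computed leaf by leaf,
from the same data as the monodromy groups. They form a subset $P\subset A$ which is stable under multiplication by
integers. If the isotropy is abelian, $P$ is the union of the monodromy groups.

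\subsection{Vanishing cycles.}
Consider a sequence of contractible $A$-paths $a_i$, based at points $x_i$, which converges to an $A$-path $a$ based
at $x$. Suppose that $\g_{x_i}\to\h$. We call this a \textit{vanishing cycle} of $A$ if $a$ is not homotopic to any
path contained in $\h$. (Such limits of isotropy algebras also underlie the blow-up of singular foliations in
\cite{Mo}.)

If $A$ is regular then $\h=\g_x$. By 1.2(a), the condition then says that the base loop of $a$ is not contractible in
its leaf. So for the tangent algebroid of a foliation we recover the usual notion, and a regular algebroid has no
vanishing cycles if its orbit foliation has none. This is the case when all leaves are simply connected, and in
particular for bundles of Lie algebras.

\subsection{Theorem.}
\textit{For a Lie algebroid $A$ the following are equivalent.
\begin{itemize}
\item[(i)] $A$ integrates to a Hausdorff source simply connected Lie groupoid.
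\item[(ii)] The topological groupoid $G(A)$ is Hausdorff.
\item[(iii)] The set $P$ of periods is closed in $A$, and $A$ has no vanishing cycles.
\end{itemize}
Moreover, if $A$ is integrable and has no vanishing cycles, the closure of the units in $G(A)$ is
\begin{equation}\label{N}
N=\exp(\overline P).
\end{equation}}

\begin{proof}
We begin with (\ref{N}). The inclusion $\exp(\overline P)\subset N$ follows from the continuity of $\exp$.
Conversely, suppose $1_{x_i}\to g$, and represent $g$ by a path $a$. By 1.2(c) there are paths $a_i\to a$
representing $1_{x_i}$. After passing to a subsequence, $\g_{x_i}$ converges to some $\h$. As there are no vanishing
cycles, $a$ is homotopic to a path in $\h$. So $g$ lies in the connected subgroup with Lie algebra $\h$. Proposition
2.3, with $d_i=1_{x_i}$, gives periods $X_i\to X$ with $\exp X=g$.

(i)$\Rightarrow$(ii) follows from 1.2(c).

(ii)$\Rightarrow$(iii). Suppose $a_i\to a$ with $a_i$ contractible. The classes $[a_i]=[0_{x_i}]$ converge both to
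$[a]$ and to $[0_x]$, so $a$ is contractible. This excludes vanishing cycles. Applied to constant paths, it shows
that $P$ is closed.

(iii)$\Rightarrow$(i). We first check that $A$ is integrable. If it is not, 1.2(b) gives non-zero periods $X_i$
converging to some $0_x$. Choose a metric on $A$. We may assume that $X_i/|X_i|$ converges, necessarily to a unit
vector $X\in\g_x$. Every real multiple of $X$ is a limit of integer multiples of the $X_i$, and hence is a period. So
the one-parameter subgroup of $\tilde G_x$ generated by $X$ lies in the image of $\partial$. This is impossible,
because $\pi_2(L,x)$ is countable.

Now (\ref{N}) applies, and shows that $N=\exp(P)$ consists of units.
\end{proof}

When $\partial$ is trivial, the periods have a purely algebraic description. For each compact semisimple Lie algebra
$\uu$ (including $\uu=0$), fix a maximal torus of the corresponding simply connected group, and let
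$\Gamma_\uu\subset\uu$ be the kernel of its exponential map.

\subsection{Lemma.}
\textit{An element $X\in\g_x$ satisfies $\exp X=1$ in $\tilde G_x$ if and only if $X=\phi(Y)$ for an injective
homomorphism $\phi:\uu\to\g_x$, with $\uu$ compact semisimple and $Y\in\Gamma_\uu$.}

\begin{proof}
The condition is sufficient, because $\phi$ integrates to the simply connected groups. Conversely, if $\exp X=1$ then
$X$ generates a compact subgroup. By 1.4(b) this lies in a compact, connected and simply connected subgroup, which is
therefore semisimple. Conjugate $X$ into its chosen maximal torus.
\end{proof}

\subsection{Corollary.}
\textit{Suppose that $A$ has no vanishing cycles, that all leaves have finite $\pi_2$, and that no $\g_x$ contains a
copy of $\mathfrak{su}(2)$. Then $G(A)$ is a Hausdorff Lie groupoid.}

\begin{proof}
If $X$ is a period, then $\exp(kX)=1$ in $\tilde G_x$ for some integer $k>0$. By Lemma 3.4, $X=0$. So $P$ is the zero
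section.
\end{proof}

\part{Regular algebroids}

\section{Systems of periods}
Let $A$ be a regular Lie algebroid, with orbit foliation $\FF$ and isotropy bundle $\kk=\ker\rho$. The bracket defines
a representation of $A$ on $\kk$, and hence a parallel transport in $\kk$ along $A$-paths. Throughout this section we
assume that $\FF$ has no vanishing cycles, so that its monodromy groupoid $Mon(\FF)$ is Hausdorff.

\subsection{Definition.}
A \textit{system of periods} for $A$ is a closed subset $\Lambda\subset\kk$ which contains $P$ and has the following
properties.
\begin{itemize}
\item[(a)] Each fiber $\Lambda_x$ is the set of solutions of $\exp X=1$ in some connected Lie group with Lie algebra
$\g_x$.
\item[(b)] $\Lambda$ is invariant under parallel transport.
\item[(c)] Every point of $\Lambda$ lies on a smooth local section of $\kk$ with values in $\Lambda$.
\end{itemize}
For a bundle of Lie algebras, (b) follows from (a).

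\subsection{Theorem.}
\textit{The algebroid $A$ has a Hausdorff integration if and only if it has a system of periods. More precisely, the
assignment
\[H\mapsto\{X\in\kk\mid \exp X \mbox{ is a unit of }H\}\]
is a bijection onto the set of systems of periods, from the set of Hausdorff source connected integrations $H$ of $A$
whose foliation groupoid $E$ in (\ref{ext}) is $Mon(\FF)$.}

Here two integrations are identified if they are isomorphic over the identity of $A$.

\begin{proof}
Suppose first that $G=G(A)$ is smooth, and let $K\subset G$ be the union of the identity components of the isotropy
groups. By 1.2(a), $K$ is the kernel of $G\to Mon(\FF)$, so it is closed. Every element of $K$ lies on a smooth local
section of $K$, namely a product of exponentials of sections of $\kk$. Translating by such a section and using Lemma
2.1, we see that $K$ is open in the set of all isotropy arrows.

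Consequently, if $D$ is a closed \'etale kernel then so is $D\cap K$. Moreover, the foliation groupoid of $G/D$ is
$Mon(\FF)$ exactly when $D\subset K$. So the first assertion follows from the second, and we have to match closed
\'etale kernels $D\subset K$ with systems of periods.

\textit{From kernels to systems.} Given $D$, put $\Lambda=\exp^{-1}(D)$. This set is closed and contains $P$. It has
property (a), for the group $K_x/D_x$. It has property (b) because conjugation by the class of a path acts on $\kk$ by
parallel transport. The group $D_x$ is discrete and normal in the connected group $K_x$, hence central. So (c) follows
from the second part of Lemma 2.2, applied to the local section of $D$ through $\exp X$. Finally $D=\exp\Lambda$ by
1.4(a), so $\Lambda$ determines $D$.

\textit{From systems to kernels.} Let $\Lambda$ be a system of periods. By (a), it is stable under multiplication by
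integers and its fibers contain no lines. Since it is closed, the rescaling argument in the proof of Theorem 3.3 shows
that the zero section is open in $\Lambda$. As $P\subset\Lambda$, the algebroid $A$ is integrable.

Put $D=\exp\Lambda\subset K$. By (a) and 1.4(a), the image of $\Lambda_x$ in $\tilde G_x$ is a discrete central
subgroup $\tilde D_x$, with $\Lambda_x=\exp^{-1}(\tilde D_x)$. The image of $\partial$ is central, so it consists of
exponentials of periods, and hence lies in $\tilde D_x$. Therefore $D_x=\tilde D_x/\mathrm{im}\,\partial$ is a central
subgroup of $K_x$, and $\Lambda=\exp^{-1}(D)$. By (b), $D$ is stable under conjugation.

Near a unit, $D$ consists of units only, by Lemma 2.1 and the openness of the zero section in $\Lambda$. By (c), each
$d\in D$ lies on a smooth local section of $D$. Translating by this section shows that $D$ coincides with it near $d$.
So $D$ is an \'etale kernel.

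It remains to see that $D$ is closed. Suppose that $d_i\in D$ converge to $g$. Then $g\in K$, because $K$ is closed.
Proposition 2.3 gives $X_i\to X$ with $\exp X_i=d_i$ and $\exp X=g$. The $X_i$ lie in $\Lambda$, hence so does $X$, and
$g\in D$.
\end{proof}

\subsection{Remark.}
When $\rho=0$, the theorem describes all Hausdorff bundles of connected Lie groups, locally trivial or not, as bundles
of Lie algebras equipped with a system of periods. These are the Hausdorff bundles $K$ which enter (\ref{ext}) as given
data in \cite{M}.

\part{Analytic families of Lie algebras}

\section{The problem of Douady and Lazard}
Let $A$ be a holomorphic bundle of complex Lie algebras of rank $r$, over a complex manifold $M$ of dimension $m$. Then
$G=G(A)$ is smooth \cite{DL}, with fibers $\tilde G_x$. It is a possibly non-Hausdorff complex manifold, for which the
group operations and the map $\exp:A\to G$ are holomorphic \cite{LSX}. By Theorem 3.3 and Proposition 2.3, the set
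$N=\exp(\overline P)$ consists of central arrows.

We call a subset of a complex manifold \textit{constructible} if it is locally a finite union of differences of
analytic sets. The closure $Z$ of such a set $U$ is analytic, and locally $Z\setminus U$ lies in a nowhere dense
analytic subset of $Z$. For the standard properties of analytic sets and finite maps used below, see \cite{GR}.

\subsection{Lemma.}
\textit{The set $P$ is constructible in $A$.}

\begin{proof}
A local trivialization gives a holomorphic map from $A$ to $\mathcal L\times\CC^r$, where $\mathcal L$ is the algebraic
variety of Lie brackets on $\CC^r$. Let $\uu$ be compact semisimple. Every ideal of $\uu\otimes\CC$ is the
complexification of an ideal of $\uu$. So injective real homomorphisms $\uu\to\g_x$ correspond to injective complex
homomorphisms $\uu\otimes\CC\to\g_x$. For $Y\in\Gamma_\uu$, the set
\[Q(\uu,Y)=\{(\mu,\phi(Y))\mid\mu\in\mathcal L,\ \phi:\uu\otimes\CC\to(\CC^r,\mu)\mbox{ an injective homomorphism}\}\]
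is algebraically constructible, by Chevalley's theorem. By Lemma 3.4, $P$ is the inverse image of the union of these
sets.

This union is locally finite. Indeed, there are only finitely many $\uu$ of dimension at most $r$. Moreover, the
eigenvalues of $\ad Y$ are among those of $\ad\,\phi(Y)$. As $\uu$ is semisimple, a bound on these eigenvalues leaves
only finitely many $Y\in\Gamma_\uu$.
\end{proof}

\subsection{Proposition.}
\textit{Every $g\in N$ has a chart $V$ in which $Z=N\cap V$ is an analytic set of pure dimension $m$. The points of $Z$
which are not units lie in an analytic subset $Z'$ of dimension less than $m$.}

\begin{proof}
Write $g=\exp X$ with $X\in\g_x$. Since $g$ is central, $e^{\ad X}=1$. So $\ad X$ is semisimple, with eigenvalues in
$2\pi i\ZZ$. Choose a holomorphic section $X'$ through $X$. For $y$ near $x$, let $\zz_y$ be the sum of the generalized
eigenspaces of $\ad X'(y)$ for the eigenvalues of modulus less than $1$. These spaces form a holomorphic subbundle
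$\zz$, with $\zz_x=\ker\ad X$.

For $Y\in\zz_x$ we have $\exp(X+Y)=g\exp Y$, and $\exp$ covers the identity of $M$. So the restriction of $\exp$ to
$\zz$ is an immersion at $X$. Choose a neighbourhood $S$ of $X$ in $\zz$ which it embeds into a chart around $g$.

If units $1_{x_i}$ converge to $g$, Lemma 2.2 writes them as $\exp X_i$, where $X_i\to X$ and $X_i$ commutes with
$X'(x_i)$. Thus $X_i\in S$ for large $i$. We can therefore choose a chart $V$ around $g$ such that $\exp(S)\cap V$ is
closed in $V$ and contains all the units in $V$. The set of these units is then
\[U=\exp(P\cap S)\cap V .\]
It is constructible by Lemma 5.1, and it is also a complex submanifold of dimension $m$. Its closure in $V$ is $Z$, and
both assertions follow.
\end{proof}

\subsection{Theorem.}
\textit{For a holomorphic bundle of Lie algebras $A$ the following are equivalent.
\begin{itemize}
\item[(i)] $A$ integrates to a Hausdorff holomorphic bundle of complex Lie groups.
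\item[(ii)] $A$ has a Hausdorff integration as a smooth bundle of real Lie algebras.
\item[(iii)] For every $x\in M$, the set $\overline P\cap\g_x$ is contained in countably many adjoint orbits.
\end{itemize}
In that case $N$ is a closed \'etale kernel and $G/N$ is such an integration. In particular, if Hausdorff integrations
exist locally on $M$, then one exists globally.}

\begin{proof}
We first show that (iii) holds if and only if every fiber $N_x$ is countable. The arrows in $N_x$ are central, so $\exp$
is constant on the adjoint orbit of each point of $\overline P\cap\g_x$. This gives one implication. For the other, let
$g=\exp X$ be central. Since $\ad X$ is semisimple, the map
\[G_x\times\ker\ad X\to\g_x,\qquad (h,Y)\mapsto \mathrm{Ad}_h(X+Y)\]
is a submersion at $(1,0)$. The exponential of $\mathrm{Ad}_h(X+Y)$ is $g\,h\exp(Y)h^{-1}$, and for small $Y$ this equals
$g$ only if $Y=0$. So the adjoint orbits are open in $\exp^{-1}(g)$, and there are countably many of them.

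(i)$\Rightarrow$(ii) is clear. If (ii) holds, then $N$ lies in an \'etale kernel by 1.3. So its fibers are countable,
which gives (iii).

Assume (iii). Let $g\in N_x$, and take $V$, $Z$ and $Z'$ as in Proposition 5.2. The fiber $Z_x$ is a countable analytic
set, so $g$ is isolated in it. After shrinking, we may assume that $V=M_0\times B$, with $M_0\subset M$ connected and $B$
a ball, and that the projection $Z\to M_0$ is proper with finite fibers. Its image is analytic of dimension $m$, so it is
all of $M_0$. The image $T$ of $Z'$ is a nowhere dense analytic subset of $M_0$.

Over $M_0\setminus T$ the fibers of $Z$ are non-empty and consist of units. So the unit section maps $M_0\setminus T$
into $V$, where it is a bounded holomorphic function. By Riemann's extension theorem it extends to a holomorphic section
$\sigma$ over $M_0$, whose graph lies in $Z$ by properness. The part of $Z$ over $T$ has dimension less than $m$, so it
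is nowhere dense in $Z$. Hence $Z$ is the graph of $\sigma$.

Thus, near each of its points, $N$ is a holomorphic section which equals the unit on a dense open set. If $\sigma$ and
$\tau$ are two such sections near $x$, then $\sigma\tau^{-1}$ is again the unit on a dense open set, so its values lie
in $N$. Therefore the fibers $N_x$ are central subgroups, and $N$ is a closed holomorphic \'etale kernel. By 1.3, $G/N$
satisfies (i).
\end{proof}

\subsection{Corollary.}
\textit{Every holomorphic bundle of Lie algebras over a Riemann surface integrates to a Hausdorff holomorphic bundle of
Lie groups. Every real analytic bundle of Lie algebras over the line or the circle integrates to a Hausdorff real
analytic bundle of Lie groups.}

\begin{proof}
If $m=1$, the sets $Z'$ in Proposition 5.2 are discrete. So the fibers of $N$ are countable, and Theorem 5.3 applies.

Now let $A$ be real analytic over the line or the circle $M$. Its complexification extends to a holomorphic bundle of
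Lie algebras over a neighbourhood of $M$ in $\CC$ or $\CC/\ZZ$, which we take to be invariant under complex conjugation.
Conjugation is an involution of this bundle, viewed as a real Lie algebroid. So it integrates to an antiholomorphic
involution of $G$. This preserves $N$, and therefore acts on the Hausdorff bundle $G/N$.

The fixed set is a real analytic submanifold, and a bundle of groups over $M$. Its projection to $M$ is a submersion,
because an equivariant linear surjection remains surjective on the fixed vectors of an involution. Its bundle of Lie
algebras is $A$.
\end{proof}

\section{Examples}

\subsection{Non-central periods.}
For $ab=0$, the formulas
\[[e_3,e_1]=e_2+be_1,\qquad [e_3,e_2]=-e_1+be_2,\qquad [e_1,e_2]=ae_3\]
define a real Lie algebra. If $a>0$ it is $\mathfrak{su}(2)$, and $4\pi e_3$ is a period. If $a=0$ it is solvable, and
has no non-zero periods.

Take $a=t$ and $b=0$. This is the familiar contraction of $\mathfrak{su}(2)$ (cf.\ \cite{DL}). All monodromy groups vanish
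and there are no vanishing cycles. But $P$ is not closed, so $G(A)$ is not Hausdorff. It has a Hausdorff quotient, by
Corollary 5.4.

\subsection{A smooth family with one parameter.}
In the same formulas take smooth functions $a(t),b(t)\ge0$, with $a>0$ exactly for $t>0$ and $b>0$ exactly for $t<0$. A
system of periods would contain $4\pi e_3$ at $t=0$, and hence a local section $X(t)$ through this point. It would
satisfy $e^{\ad X(t)}=1$. For small $t<0$, however, $\ad X(t)$ has the eigenvalues $u(b\pm i)$, where $u$ is close to
$4\pi$, and these are not purely imaginary. By Theorem 4.2 there is no Hausdorff integration near $t=0$.

\subsection{An analytic family with two parameters.}
The following example is of the kind found by Coppersmith \cite{C}. Let $z$ be central, and put
\[[e_3,e_1]=e_2,\qquad [e_3,e_2]=-e_1,\qquad [e_1,e_2]=(s^2+t^2)e_3+st\,z .\]
For real $(s,t)\ne(0,0)$, the vector $4\pi\big(e_3+\frac{st}{s^2+t^2}z\big)$ is a period. So over the origin
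$\overline P$ contains $4\pi(e_3+\lambda z)$ for all $|\lambda|\le\frac12$. The exponentials of these vectors form an
arc in $N$, and no \'etale kernel can contain it.

\subsection{Failure of Ado's theorem.}
Let $H,E,F$ be the standard basis of $\mathfrak{sl}_2$, and let $X,Y,Z$ span a Heisenberg algebra with $[X,Y]=Z$. In
their direct sum put
\[u=H+Z,\quad v=tH,\quad e=tE,\quad f=tF,\quad p=tX,\quad q=Y .\]
For $t\ne0$ this is a basis. Its non-zero brackets are
\[[u,e]=2e,\quad[u,f]=-2f,\quad[v,e]=2te,\quad[v,f]=-2tf,\quad[e,f]=tv,\quad[p,q]=tu-v .\]
These formulas define a polynomial family $\g_t$ for all $t$, which has a Hausdorff integration by Corollary 5.4. We
claim that \textit{every continuous family of representations $\pi_t$ of $\g_t$, defined near $t=0$ on a space of finite
dimension $n$, satisfies $\pi_0(v)=0$.}

Indeed, for $t\neq0$ the operator $\pi_t(H)$ is diagonalizable, with integer eigenvalues of modulus at most $n$. The
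operator $\pi_t(Z)$ commutes with it. It is nilpotent, because all its powers
$\pi_t(Z)^k=[\pi_t(X),\pi_t(Y)\pi_t(Z)^{k-1}]$ have trace zero. Choose a polynomial $w$ with $w(\lambda)\equiv k$ modulo
$(\lambda-k)^n$ for all integers $|k|\le n$. Then $\pi_t(H)=w(\pi_t(u))$. Hence $\pi_t(v)=t\,w(\pi_t(u))$, which tends to
$0$ with $t$.

\subsection{A singular vanishing cycle.}
Let $A$ be the algebroid of holomorphic vector fields on $\CC P^1$ which vanish at $0$, viewed as a real Lie algebroid.
Its isotropy is $\CC$ at $0$ and trivial elsewhere, so $P$ is the zero section. Both leaves are simply connected. The
section $2\pi i\,z\partial_z$ defines contractible $A$-paths over small circles around $0$. They converge to the constant
path $2\pi i\in\g_0$, which is not contractible. Here $\h=0$, so this is a vanishing cycle, and it accounts for the
non-Hausdorff groupoid observed in \cite{GLP}. The example shows why the definition in 3.2 has to use $\h$ rather than
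$\g_x$.

\end{document}
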